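# Optimal ranking functions and exact ordinal heights for monotonicity constraints over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Amram (2011) showed that a terminating monotonicity constraint system over $\mathbb Z$, with $n$ variables and $m$ transitions, has a lexicographic ranking function constructible in time $\tilde O(m2^n(n!)^2)$. We reduce the time to $m2^{O(n)}n!$, and to a polynomial for fully elaborated systems. Our function has one case per flow point and weak ordering of the variables, and this number is exactly optimal in the worst case. Under the Strong Exponential Time Hypothesis, the exponent of $n!$ is optimal even for deciding termination. Within the same time bound we compute the exact ordinal height of any terminating system, together with a ranking function attaining it. This replaces worst-case optimality of the ordinal by optimality on every instance.

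## 1. Introduction

### Setting

A *monotonicity constraint system* (MCS) $\mathcal B$ has finitely many flow points, $n\ge1$ integer variables, and $m$ transitions. A transition $G:f\to g$ is a conjunction of comparisons $>$ and $\ge$ among $x_1,\dots,x_n,x'_1,\dots,x'_n$. It permits the step $(f,x)\to(g,x')$ when $x,x'\in\mathbb Z^n$ satisfy $G$. We include state invariants in the transitions and assume that no flow point is isolated. The system *terminates* if it has no infinite run.

A *ranking function* maps states to a well-order and strictly decreases on every step. In a terminating system, define the rank of a state and the *height* of a flow point by
$$\operatorname{rk}(s)=\sup_{s\to s'}(\operatorname{rk}(s')+1),\qquad H(f)=\sup_x(\operatorname{rk}(f,x)+1).$$
Every ordinal-valued ranking function dominates $\operatorname{rk}$. Hence $H(f)$ is the least possible strict upper bound on its values at $f$.

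The *weak order* of $x$ records which of $<,=,>$ holds between each pair of coordinates. The number of weak orders is the ordered Bell number $B_n$, and $n!\le B_n\le2^{n-1}n!$. In a *fully elaborated* MCS, each flow point has an invariant that fixes the weak order, and each transition is satisfiable. Running times refer to the word RAM.

### Previous results

Size-change termination was introduced and proved PSPACE-complete by Lee, Jones and Ben-Amram [12]. Codish, Lagoon and Stuckey [8] gave termination tests for general monotonicity constraints. Over well-founded domains, ranking functions were constructed in [11], [3] and [2], the last in time $O(mn^{2n+1})$. Exponential lower bounds appear in [3].

To my knowledge, the best construction over $\mathbb Z$ remains the main theorem of Ben-Amram [1, §6]. It uses tuples containing at most $n-1$ differences of variables, and its other parameters are tabulated below. Its optimality is a worst-case statement, and for the size it holds only up to the constant in the exponent of $2^{\Theta(n\log n)}$.

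Later, Ben-Amram and Vainer [4], and independently Bozzelli [6], showed how to decide bounded termination, which is the question whether $H(f)\le\omega$. Bozzelli and Pinchinat [7] extended the PSPACE bound for termination to gap-order constraints. Colcombet, Daviaud and Zuleger [9] determined the asymptotic length of runs of size-change systems with bounded values. See [5] for a recent survey. I know of no previous algorithm for computing $H(f)$.

### New results

**Theorem 1.** Termination of an MCS is decidable in time $m2^{O(n)}n!$. For a terminating system, the algorithm outputs a lexicographic ranking function with one tuple
$$\langle c_0,\delta_1,c_1,\dots,\delta_s,c_s\rangle,\qquad s\le n-1,$$
for each flow point and weak order. The $c_i$ are natural numbers, and the $\delta_i$ are differences of two variables, positive on that weak order. For a fully elaborated MCS the time is $O(mn^4)$, and there is one tuple per flow point.

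**Theorem 2.** For a terminating MCS, one can compute in time $m2^{O(n)}n!$ the Cantor normal form of every $H(f)$, and a ranking function $\rho$ with $\rho(f,x)<H(f)$ for all $f,x$. For each flow point and weak order, it has the form
$$\rho(f,x)=\gamma+\min_j\big(\omega^{n-1}P_{j,n-1}(x)+\dots+\omega P_{j,1}(x)+P_{j,0}(x)\big).$$
Here $\gamma$ is a constant ordinal, $j$ takes at most $4^n$ values, and the $P_{j,t}$ are polynomials of degree at most $2n+1$.

**Theorem 3.**

(a) For every $n$ there is a terminating MCS with $n$ variables, $O(n^4)$ transitions and a flow point $f$ with the following property. Any lexicographic ranking function that is given at $f$ by cases, each consisting of a convex guard and a tuple of polynomials, has at least $B_n$ cases at $f$.

(b) Assuming the Strong Exponential Time Hypothesis (SETH) [10], termination cannot be decided in time $m^{O(1)}(n!)^{1-\varepsilon}$ for any $\varepsilon>0$. The same holds for size-change systems over $\mathbb N$.

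| | Ben-Amram [1] | This paper |
|---|---|---|
| Time | $\tilde O(m2^n(n!)^2)$ | $m2^{O(n)}n!$ |
| Time, fully elaborated input | $\tilde O(m\,n!)$ | $O(mn^4)$ |
| Cases per flow point | at most $B_n\,n!$ | $B_n$, which is tight |
| Guards compare | differences | variables |
| Ordinal | optimal in the worst case | optimal on every instance (Theorem 2) |

Elaboration and the scheme of repeatedly freezing a non-increasing quantity come from [1, 2]. The new ingredients are a way to find that quantity without case splitting (§3), a compressed elaboration (§4), and matching upper and lower bounds on ranks (§5). The constant in $2^{O(n)}$ has not been optimized.

## 2. Ordered systems

Write $[k]=\{1,\dots,k\}$. An *ordered system* $S$ is a finite directed multigraph in which each node $v$ has a width $k_v\in[n]$. A *vector at $v$* is a **strictly increasing** $y\in\mathbb Q^{k_v}$. We add sentinels $y_0=-\infty$ and $y_{k_v+1}=+\infty$.

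Each edge $v\to w$ carries a conjunction of *cross comparisons* $y_i\bowtie y'_j$, with ${\bowtie}\in\{<,\le,\ge,>\}$. It must be satisfied by some pair of vectors. An edge is *complete* if it determines which of $<,=,>$ holds between every $y_i$ and $y'_j$. States and runs use integral vectors only. We write $|S|$ for the number of nodes plus edges.

A fully elaborated MCS becomes an ordered system when equal variables are merged and the remaining ones are sorted.

For a walk $p$, let $R_p$ be the composition of its edge relations **over $\mathbb Q$**. We say that $p$ *implies* a comparison if it holds throughout $R_p$. Including sentinels, define
$$\operatorname{dn}_p(i)=\max\{j:p\text{ implies }y'_j\le y_i\},\qquad
\operatorname{up}_p(i)=\min\{j:p\text{ implies }y'_j\ge y_i\}.$$
Both maps are non-decreasing. The walk $pq$ is $p$ followed by $q$.

**Lemma 4.**

(a) For every $y$ there is $y'$ with $yR_py'$.

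(b) If vectors $y,y'$ satisfy all cross comparisons implied by $p$, then $yR_py'$.

(c) For every sufficiently large integer $K$, depending only on $p$, the following holds. If $y,y'$ are integral and $yR_py'$, there is an integer run along $p$ from $Ky$ to $Ky'$.

(d) $\operatorname{dn}_{pq}=\operatorname{dn}_q\circ\operatorname{dn}_p$ and $\operatorname{up}_{pq}=\operatorname{up}_q\circ\operatorname{up}_p$.

*Proof.* (a) Order automorphisms of $\mathbb Q$ preserve every edge relation and act transitively on vectors of a given width. So every edge can be taken from every vector at its source.

(b) Eliminate the intermediate coordinates one at a time, comparing each lower bound with each upper bound. Since $\mathbb Q$ is dense and has no endpoints, this expresses $R_p$ as a conjunction of comparisons. Those within $y$ or within $y'$ hold for all increasing vectors, because $R_p\ne\emptyset$.

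(c) Let $K$ exceed the total number of coordinates along $p$. The values in a rational run can then be mapped to $\mathbb Z$, preserving strict order, so that each integer value $t$ goes to $Kt$. A similar scaling is used in [1, §4].

(d) We treat $\operatorname{dn}$; the other case is symmetric. Transitivity gives "$\ge$", and sentinel arguments are trivial. For "$\le$" we use the following claim: if exactly $i$ coordinates of $y$ are at most $\theta\in\mathbb Q$, then some $y'$ with $yR_py'$ has exactly $j=\operatorname{dn}_p(i)$ coordinates at most $\theta$.

By the definition of $j$ and transitivity of the automorphism group, some successor $y'$ of $y$ has $y'_{j+1}>y_i$. If $y'_{j+1}\le\theta$, then $y_i<y'_{j+1}\le\theta<y_{i+1}$, so an automorphism fixing $y$ moves $y'_{j+1}$ above $\theta$. This proves the claim. Now apply it to $p$ and then to $q$, with $\theta=y_i$. ∎

Since $R_p\ne\emptyset$, we also have
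$$i\le i'\Rightarrow\operatorname{dn}_p(i)\le\operatorname{up}_p(i'),\qquad
i<i'\Rightarrow\operatorname{dn}_p(i)<\operatorname{up}_p(i').\tag{1}$$

Let $p$ start at $v$. For a nonempty interval of indices $J=[l,h]\subseteq[k_v]$, let $p(J)=[\operatorname{up}_p(l),\operatorname{dn}_p(h)]$, which may be empty. Put $p(\emptyset)=\emptyset$. By (1) and Lemma 4(d), this operation preserves inclusion and disjointness, and $(pq)(J)=q(p(J))$. Define
$$\operatorname{core}(p)=p([k_v]).$$
The core consists of the target coordinates forced to lie in $[y_1,y_{k_v}]$. Note that $\operatorname{core}(pq)\subseteq\operatorname{core}(q)$.

For integral vectors, write $y\preceq\tilde y$ if $y_{i+1}-y_i\le\tilde y_{i+1}-\tilde y_i$ for $1\le i<k_v$. In that case a strictly increasing map $\mathbb Z\to\mathbb Z$ takes $y$ to $\tilde y$. Such a map preserves steps, so in a terminating system
$$y\preceq\tilde y\ \Rightarrow\ \operatorname{rk}(v,y)\le\operatorname{rk}(v,\tilde y).\tag{2}$$

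**Lemma 5.** Suppose $yR_py'$, and let $\tilde y$ be an integral vector that agrees with $y'$ on $\operatorname{core}(p)$. Then $yR_py''$ for some integral $y''\succeq\tilde y$.

*Proof.* Let $p$ start at $v$. No implied cross comparison bounds a target coordinate $j>\operatorname{dn}_p(k_v)$ from above. The other coordinates outside the core form an initial segment and satisfy $j<\operatorname{up}_p(1)$, so no implied cross comparison bounds them from below. Move the first group far up and the second far down, to widely separated integers. Apply Lemma 4(b). ∎

A closed walk $z$ *can fix* an interval $J$ if some pair in $R_z$ agrees on $J$. By applying automorphisms, every $y$ then has an $R_z$-successor that agrees with it on $J$.

**Lemma 6.** If a nonempty closed walk $z$ can fix its own core, then $S$ does not terminate.

*Proof.* Given an integral $y$, choose a successor that agrees with it on $\operatorname{core}(z)$. Lemma 5, with $\tilde y=y$, gives an integral successor. Hence there is an infinite integral $R_z$-chain. Scale it using Lemma 4(c). ∎

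## 3. Ranking ordered systems in polynomial time

A *line* $h$ chooses an index $h(v)\in[0,k_v+1]$ at each node. It is *falling* if every edge $v\to w$ implies $y'_{h(w)}\le y_{h(v)}$, and *rising* if every edge implies $y'_{h(w)}\ge y_{h(v)}$. A line that is both is a *wall*. Falling lines and walls are the singleton thread preservers and freezers of [1, 2].

The sentinels give two walls, $\bot$ and $\top$. For a wall $L$ and a walk $p:v\to w$, we have $\operatorname{dn}_p(L(v))=\operatorname{up}_p(L(v))=L(w)$.

Let $C$ be a strongly connected ordered system with at least one edge. If $a$ is rising and $b$ is falling, then (1) shows that the sign of $b(v)-a(v)$ cannot increase along an edge. So one of $a<b$, $a=b$, $a>b$ holds at all nodes of $C$.

For walls $L<U$, possibly sentinels, define
$$U^-(v)=\min_{p:u\to v}\operatorname{dn}_p(U(u)-1),\qquad
L^+(v)=\max_{p:u\to v}\operatorname{up}_p(L(u)+1).$$
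Here $p$ ranges over all walks of $C$ ending at $v$, including the empty one.

**Lemma 7.** The line $U^-$ is falling, and $L\le U^-<U$. At every node $v$ there is a nonempty closed walk $q$ with $\operatorname{dn}_q(U(v)-1)=U^-(v)$. Symmetrically, $L^+$ is rising, $L<L^+\le U$, and $L^+(v)$ is attained by a nonempty closed walk at $v$.

*Proof.* Monotonicity and (1) give
$$L(v)\le\operatorname{dn}_p(U(u)-1)\le U(v)-1\qquad\text{for every }p:u\to v.\tag{3}$$
Let $p:u\to v$ attain the minimum. For an edge $e:v\to w$,
$$U^-(w)\le\operatorname{dn}_{pe}(U(u)-1)=\operatorname{dn}_e(U^-(v)),$$
so $U^-$ is falling. Prefix $p$ with a nonempty walk from $v$ to $u$. By (3) and monotonicity, the resulting closed walk also attains the minimum. ∎

### The procedure

The input of $\mathrm{Rank}(S,\mathcal L)$ is an ordered system and a list $\mathcal L=(L_1<\dots<L_r)$ of non-sentinel walls, with $r\ge0$. The *span* of the list at $v$ is $[L_1(v),L_r(v)]$, or $\emptyset$ if $r=0$.

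Number the strongly connected components of $S$ so that the number $\kappa$ decreases along every edge between components. A node in a component without edges receives the tuple $\langle\kappa\rangle$. In every other component $C$, do the following, computing all lines within $C$.

1. **Inner step.** If $L_i<L_{i+1}^-$ for some $1\le i<r$, take $(a,b)=(L_i,L_{i+1}^-)$. Otherwise, if $L_i^+<L_{i+1}$ for some such $i$, take $(a,b)=(L_i^+,L_{i+1})$.
2. **Outer step.** If no inner step is available, take $(a,b)=(\bot^+,\top^-)$. If $a\ge b$, or if $r\ge1$ and $(a,b)=(L_1,L_r)$, stop and report non-termination.
3. **Freeze.** Add $y'_{a(w)}=y_{a(v)}$ and $y'_{b(w)}=y_{b(v)}$ to every edge $v\to w$ of $C$, and delete the edges that become unsatisfiable. Add $a,b$ to the list, without repetition, and call $\mathrm{Rank}$ on the resulting system. Prefix the tuple returned for $v$ with $\langle\kappa,\ y_{b(v)}-y_{a(v)}\rangle$.

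By Lemma 7, an inner step adds a wall strictly between two consecutive walls, and leaves the span unchanged. In an outer step with $r\ge1$ we have $a\le L_1\le L_r\le b$. A successful outer step therefore enlarges the span to $[a,b]$. In both cases the list stays ordered.

**Lemma 8.** Suppose that no inner step is available in $C$, and let $v\in C$. There is a closed walk $\varphi$ at $v$ such that every closed walk of $C$ at $v$ beginning with $\varphi$ can fix the span.

*Proof.* For consecutive walls $L<U$ of the list we have $U^-=L$ and $L^+=U$. Let $\varphi$ be the concatenation, over all such pairs, of the two closed walks from Lemma 7.

Let $z$ be a closed walk beginning with $\varphi$. Follow the index $U(v)-1$ under $\operatorname{dn}$ along $z$. By (3) it stays in $[L,U-1]$. The corresponding factor of $\varphi$ sends it to $L$, where it remains. Together with the symmetric argument, this gives
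$$\operatorname{dn}_z(U(v)-1)=L(v),\qquad\operatorname{up}_z(L(v)+1)=U(v).$$

Take any pair $yR_zy'$. It agrees on the walls. Replace $y'_j$ by $y_j$ for every $j$ strictly between two consecutive walls $L<U$. The result is still increasing.

If $z$ implies $y'_j\le y_i$ for such a $j$, then $\operatorname{dn}_z(i)>L(v)$. This forces $i\ge U(v)$, and hence $y_j<y_i$. Lower bounds on $y'_j$ are handled symmetrically. So all implied cross comparisons still hold, and Lemma 4(b) applies. ∎

**Proposition 9.** $\mathrm{Rank}$ runs in time $O(n^4|S|)$. If it reports non-termination, then $S$ does not terminate. Otherwise its tuples form a lexicographic ranking function, with at most $n-1$ differences per tuple and with constants at most $|S|$.

*Proof. Complexity.* Each step adds a wall, and a step from the empty list adds two. There are at most $n$ walls. So each tuple has at most $n-1$ differences, and there are at most $n$ levels of recursion.

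The calls at one level work on disjoint subgraphs. For each edge, an $O(n^3)$ transitive closure decides satisfiability and gives $\operatorname{dn}_e$ and $\operatorname{up}_e$. By Lemma 4(d), each of the $O(n)$ required lines is found by a graph search on the pairs $(v,i)$. This gives the time bound.

*Success.* Consider a step of $S$. If it changes component, then $\kappa$ decreases. Otherwise $y_b-y_a$ does not increase, since $a$ is rising and $b$ is falling. If this difference is unchanged, both endpoints are unchanged. The step is then a step of the frozen system, and induction applies.

This argument also shows the following fact, which we use in §5.

> (∗) Up to and including the first position at which their values differ, the source and target tuples come from the same calls and steps of the procedure.

In particular, that position exists in both tuples, so tuples may be padded with zeros to a common length.

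*Failure.* Suppose the procedure stops in $C$, with $(a,b)=(\bot^+,\top^-)$. Every run of $C$ is a run of $S$, so it suffices to apply Lemma 6 in $C$. Fix $v\in C$. Lemma 7 gives nonempty closed walks $p,q$ at $v$ with
$$\operatorname{up}_p(1)=a(v),\qquad\operatorname{dn}_q(k_v)=b(v).$$
If $r=0$ and $a=b$, then $a$ is a non-sentinel wall, and we put it on the list. No inner step becomes available. Two cases remain.

*Case 1: $(a,b)=(L_1,L_r)$.* Since $a$ is a wall, $\operatorname{up}_{pq}(1)=a(v)$. Also $\operatorname{dn}_{pq}(k_v)\le b(v)$. With $\varphi$ from Lemma 8, the core of $\varphi pq$ therefore lies in the span, which this walk can fix.

*Case 2: $a>b$.* Now $p$ and $q$ have disjoint cores. Two distinct words of equal length over $\{p,q\}$ can be written as $z_1pz$ and $z_2qz$. Their cores lie in the disjoint intervals $z(\operatorname{core}(p))$ and $z(\operatorname{core}(q))$. So the $2^n$ words of length $n$ have pairwise disjoint cores. Since $2^n>k_v$, one of these cores is empty, and the corresponding walk trivially can fix it. ∎

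## 4. Elaboration in factorial size

Full elaboration may create $B_n^2$ edges for a single transition. We avoid this by converting the source order into the target order gradually, while storing the positions of at most $n$ variables.

**Proposition 10.** Let $\lambda=2n+2$. From $\mathcal B$ one can build, in time $m2^{O(n)}n!$, an ordered system $S$ with complete edges and the following properties.

1. There is a *main node* $(f,W)$ for each flow point $f$ and weak order $W$. Its states are identified with the states of $\mathcal B$ at $f$ that have weak order $W$.
2. Every edge lies on a *link*, meaning a nonempty walk between main nodes with no main node in its interior. Every link has exactly $\lambda$ edges, and all but the first are labelled $y'=y$.
3. There is a step $s\to s'$ in $\mathcal B$ if and only if there is a run from $s$ to $s'$ along a link.

*Proof.* Represent $x$ by its weak order and the increasing vector of its distinct values. This defines the main nodes.

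Fix a transition $G:f\to g$. Let $X$ and $X'$ be its source and target variables, and put $Z=X\cup X'$. A *placement* is a solution $\pi:Z\to[2n]$ of $G$. Every solution of $G$ is order-isomorphic to a placement. The *shape* of $\pi$ is $(A,A')=(\pi(X),\pi(X'))$. A shape defines a complete edge label: $y_i$ compares with $y'_j$ as the $i$th smallest element of $A$ compares with the $j$th smallest element of $A'$.

Put $Z_i=\pi^{-1}([i])$ and $D_i=Z_i\setminus Z_{i-1}$. Placements of shape $(A,A')$ correspond exactly to chains $\emptyset=Z_0\subseteq\dots\subseteq Z_{2n}=Z$ that pass the following tests at each level $i$.

- If $s\in D_i$ and $G$ contains $s\ge t$, then $t\in Z_i$.
- If $s\in D_i$ and $G$ contains $s>t$, then $t\in Z_{i-1}$.
- $D_i$ meets $X$ exactly when $i\in A$, and meets $X'$ exactly when $i\in A'$.

Consider the following nondeterministic *sweep*. It starts with a shape $(A,A')$, a table mapping $X$ onto $A$, a level $c\in[2n]$, and a stored guess for $Z_c$. It processes the levels in the cyclic order $c+1,\dots,2n,1,\dots,c$.

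At level $i$ the sweep knows $Z_{i-1}$, using $Z_0=\emptyset$ when $i=1$. It guesses $Z_i\supseteq Z_{i-1}$ and checks the tests above. It also checks that $D_i\cap X$ is the set of source variables with table entry $i$. At level $2n$ it requires $Z_{2n}=Z$, and at level $c$ it requires agreement with the stored guess. It then erases the entries of $D_i\cap X$ and gives each variable in $D_i\cap X'$ the entry $i$. It aborts if the table now has more than $n$ entries.

A successful sweep determines a placement $\pi$, and it transforms the table $\pi|_X$ into $\pi|_{X'}$. Conversely, given a placement, put
$$\sigma(i)=|Z_i\cap X'|-|Z_i\cap X|$$
and choose $c$ to maximize $\sigma$, as in the cycle lemma [14]. Since $\sigma(0)=\sigma(2n)=0$, the table has $n+\sigma(i)-\sigma(c)\le n$ entries after level $i$. So every placement has a successful sweep.

A configuration of the sweep consists of $G$, the shape, $c$, the number of levels processed, two subsets of $Z$, and the table. There are $m2^{O(n)}(2n)^n=m2^{O(n)}n!$ configurations, each with at most $4^n$ successors. Make each configuration a node of width $|A'|$, and add these edges:

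- from $(f,W)$ to each initial configuration whose table has weak order $W$, labelled by the shape;
- between successive configurations, labelled $y'=y$;
- from each final configuration to $(g,W')$, where $W'$ is the weak order of its table, labelled $y'=y$.

Delete the configurations that lie on no successful sweep. Properties 1 and 2 are then immediate. For property 3, the endpoints of a run along a link are order-isomorphic to the placement found by its sweep, so they satisfy $G$. Conversely, every solution of $G$ gives a placement, and hence a link along which it can be followed. ∎

**Proof of Theorem 1.** The system $S$ terminates exactly when $\mathcal B$ does, and a ranking function for $S$ restricts to one for $\mathcal B$. Apply Proposition 9 to $S$ with the empty list of walls. For a fully elaborated MCS, apply Proposition 9 directly. ∎

## 5. The exact height

In this section $S$ is a terminating ordered system with complete edges and node set $V$. Put $H_S(v)=\sup_y(\operatorname{rk}(v,y)+1)$. Thus $\alpha<H_S(v)$ means that some state at $v$ has rank at least $\alpha$.

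### 5.1 Lower bounds from towers

A *tower of length $d$ from $v$ to $w$* is a sequence of nonempty walks $z_0,\dots,z_d$. The walk $z_0$ goes from $v$ to $w$. Each $z_t$ with $t\ge1$ is closed at $w$ and can fix $\operatorname{core}(z_{t-1})$. In particular, an edge is a tower of length $0$.

**Lemma 11.** If such a tower exists, then $\alpha<H_S(w)$ implies $\alpha+\omega^d<H_S(v)$.

*Proof.* Choose $K$ as in Lemma 4(c) for all the $z_t$. Write $r(y)$ for the rank of $Ky$ at the relevant node. We prove by downward induction on $t$ that
$$y,y'\text{ integral and }yR_{z_t}y'\quad\Rightarrow\quad r(y)\ge r(y')+\omega^{d-t}.\tag{4}$$
For $t=d$ this holds because $z_d$ is nonempty.

Let $t<d$, put $J=\operatorname{core}(z_t)$, and fix $N\in\mathbb N$. Since $z_{t+1}$ can fix $J$, there is a rational $R_{z_{t+1}}$-chain $y^0,\dots,y^N$ whose members all agree with $y'$ on $J$. All their other coordinates lie outside the convex hull of $\{y'_j:j\in J\}$.

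Apply an automorphism that fixes this hull pointwise and sends those finitely many other values to integers far from the hull and from each other. The chain is now integral, and $y^N\succeq y'$. By induction and (2),
$$r(y^0)\ge r(y')+\omega^{d-t-1}N.$$
Lemma 5 gives an integral $y''\succeq y^0$ with $yR_{z_t}y''$. Hence $r(y)>r(y'')\ge r(y^0)$. Since $N$ is arbitrary, (4) follows.

Finally, suppose $\operatorname{rk}(w,\tilde y)\ge\alpha$. Scale any pair in $R_{z_0}$ to an integral pair $(y,y')$ with $y'\succeq\tilde y$. Then (2) and (4) give $r(y)\ge\alpha+\omega^d$. ∎

### 5.2 Turning outer steps into towers

An outer step provides one closed walk whose core lies at or above $a$, and another whose core lies at or below $b$. There need not be a single walk with both properties. We obtain one by recording the cores of all suffixes of a walk, in the spirit of Safra's construction [15].

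The system $\hat S$ has nodes $(v,\mathcal J)$, which we call nodes *over* $v$. Here $\mathcal J$ is a chain, under inclusion, of possibly empty intervals of $[k_v]$, and $[k_v]\in\mathcal J$. There are at most $4^n$ nodes over $v$, since there are $2^{k_v-1}$ maximal chains, each with $k_v+1$ members. Each edge $e:v\to w$ of $S$ gives edges
$$(v,\mathcal J)\longrightarrow\big(w,\ \{e(J):J\in\mathcal J\}\cup\{[k_w]\}\big)$$
with the same label as $e$. Runs of $\hat S$ project to runs of $S$, so $\hat S$ terminates.

Put $\iota(v)=(v,\{[k_v]\})$. Induction on walks gives two properties.

- **(P1)** The core of every walk ending at $(w,\mathcal J)$ belongs to $\mathcal J$.
- **(P2)** If the walk starts at some $\iota(v)$, its core is the least member of $\mathcal J$.

At each node, let $J_0$ be the least member of its chain. Let $\delta_0=y_{\max J_0}-y_{\min J_0}+1$, or $\delta_0=0$ if $J_0=\emptyset$. Along a step, the convex hull of $\{y_j:j\in J_0\}$ can only shrink. So $\delta_0$ never increases, and it is unchanged exactly when the hull is unchanged. Since edges are complete, whether this happens depends only on the edge.

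Consider the subsystem of $\hat S$ with all its nodes and only the edges that preserve $\delta_0$. It splits into three parts, according as $|J_0|=0$, $|J_0|=1$ or $|J_0|\ge2$. In these parts the endpoints of $J_0$ form a list of zero, one or two walls. Run $\mathrm{Rank}$ on each part with that list. It succeeds by Proposition 9. Prefixing its output with $\delta_0$ gives a ranking function
$$\langle\delta_0,c_0,\delta_1,c_1,\dots,\delta_s,c_s\rangle,\qquad s\le n-1,\tag{5}$$
for $\hat S$. Let $d(\hat w)$ be the number of outer steps used in the tuple of the node $\hat w$.

Freezing a complete edge either deletes it or leaves its relation unchanged. So a walk in any recursive call is a walk of $\hat S$ with the same relation.

**Lemma 12.** Suppose $\hat w$ lies over $w$, is reachable from $\iota(v)$, and has $d=d(\hat w)\ge1$. Then there is a tower of length $d$ from $v$ to $w$.

*Proof.* Let $C_1\supseteq\dots\supseteq C_d$ be the components containing $\hat w$ in which its outer steps were taken. Let $I_t$ be the span at $\hat w$ after the $t$th outer step, and put $I_0=J_0$. Let $z_0$ be a walk from $\iota(v)$ to $\hat w$. By (P2), its core is $I_0$.

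Fix $t\ge1$ and write $I_t=[a,b]$. Lemma 7 gives two nonempty closed walks of $C_t$ at $\hat w$, with cores contained in $[a,k_w]$ and in $[1,b]$ respectively. By (P1) these cores are nested. So one of the two walks, call it $q_t$, has its core inside $I_t$.

Just before this outer step, the span was $I_{t-1}$ and no inner step was available. Take $\varphi_t$ from Lemma 8 and put $z_t=\varphi_tq_t$. Then $z_t$ can fix $I_{t-1}$, and $\operatorname{core}(z_t)\subseteq I_t$.

If $z_0$ were empty, then $I_0=[k_w]$ and $z_1$ could fix its own core, contradicting Lemma 6. So the projections of $z_0,\dots,z_d$ to $S$ form a tower. ∎

### 5.3 Inner steps cost no power of $\omega$

**Lemma 13.** The system $\hat S$ has a lexicographic ranking function whose tuple at $\hat w$ is $\langle P_0,\dots,P_{d(\hat w)}\rangle$. Each $P_t$ is a polynomial of degree at most $2n+1$, given by an expression with $O(n)$ operations.

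*Proof.* Cut (5) immediately before each difference produced by an outer step. This gives $d(\hat w)+1$ blocks. Pad each block with zeros to the form $\langle\delta,\tau_1,\dots,\tau_{2n}\rangle$. Each $\tau_i$ is either a constant at most $M=|\hat S|$, or a difference from an inner step, which is at most $\delta$. With $\beta=\delta+M+1$, replace the block by
$$P=\delta\beta^{2n}+\sum_{i=1}^{2n}\tau_i\beta^{2n-i},$$
written in Horner form.

Then $\delta\beta^{2n}\le P<(\delta+1)\beta^{2n}$. Since $\beta$ increases with $\delta$, a decrease of $\delta$ decreases $P$. For fixed $\delta$, the $\tau_i$ are digits in base $\beta$. So the encoding preserves the lexicographic order of blocks.

By (∗), the source and target tuples of a step have the same cuts up to the first position at which their values differ. The earlier blocks therefore have equal codes, and the code of the block containing that position decreases. ∎

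### 5.4 The bounds meet

Define a weighted graph $\Gamma$ on the nodes of $S$ and $\hat S$, with the following arcs:

- each edge of $S$, with weight $1$;
- each edge of $\hat S$, and each arc $v\to\iota(v)$, with weight $0$;
- an arc $\hat w\to w$ of weight $\omega^{d(\hat w)}$, whenever $\hat w$ lies over $w$ and $d(\hat w)\ge1$.

A walk with successive arc weights $\xi_1,\dots,\xi_r$ has weight $\xi_r+\dots+\xi_1$. For a node $u$ of $\Gamma$, let
$$\eta(u)=\sup\{\xi+1:\xi\text{ is the weight of a finite, possibly empty, walk from }u\}.$$
Arc weights are at most $\omega^{n-1}$, so $\eta(u)\le\omega^n$. If a walk of weight $\xi$ leads from $u$ to $u'$, concatenation gives
$$\alpha<\eta(u')\ \Rightarrow\ \alpha+\xi<\eta(u).\tag{6}$$
In particular, $\eta$ never increases along an arc.

Below, when we write a positive ordinal as $\gamma+\omega^\ell$, the summand $\omega^\ell$ is the last one in its Cantor normal form.

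**Proposition 14.** For every $v\in V$ we have $\eta(v)=H_S(v)$. Moreover, $S$ has a ranking function $\rho$ of the form in Theorem 2 with $\rho(v,y)<\eta(v)$. If $\eta(v)=\gamma+1$, then $\rho(v,\cdot)$ is the constant $\gamma$.

*Proof.* Split a walk of $\Gamma$ from $v$ at its visits to $V$. Each piece between two visits has some weight $\omega^d$. It yields a tower of length $d$, either because it is an edge of $S$ or by Lemma 12. A final piece that does not return to $V$ has weight $0$. Applying Lemma 11 from the end of the walk backwards shows that its weight is below $H_S(v)$. Thus $\eta(v)\le H_S(v)$.

The reverse inequality follows once $\rho$ is constructed. Let $\theta=\gamma+\omega^\ell$ be a value of $\eta$ on $V$, and put $V_\theta=\{v\in V:\eta(v)=\theta\}$. Taking $\alpha=\gamma$ in (6) shows that
$$\text{every walk of }\Gamma\text{ between nodes of }V_\theta\text{ has weight less than }\omega^\ell.\tag{7}$$
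Let $\gamma_\theta$ be the maximum of $\gamma$ and the values of $\eta$ on $V$ that are below $\theta$. Then $\gamma\le\gamma_\theta<\theta$. Hence $\gamma_\theta+\zeta<\theta$ for all $\zeta<\omega^\ell$.

If $\ell=0$, then by (7) there is no edge within $V_\theta$. Put $\rho=\gamma_\theta=\gamma$ on $V_\theta$.

If $\ell\ge1$, let $\hat V_\theta$ consist of the nodes over $V_\theta$ that are reachable in $\hat S$ from some $\iota(v)$ with $v\in V_\theta$. By (7), every $\hat w\in\hat V_\theta$ has $d(\hat w)<\ell$. For $w\in V_\theta$, use the polynomials of Lemma 13 to define
$$\rho(w,y)=\gamma_\theta+\min_{\substack{\hat w\in\hat V_\theta\\ \hat w\text{ over }w}}\ \sum_{t=0}^{d(\hat w)}\omega^{\ell-1-t}P_t^{\hat w}(y).$$
The index set of the minimum contains $\iota(w)$, so it is nonempty. The value is below $\theta$.

Consider a step from $w$ to $w'$ within $V_\theta$. Lift it to $\hat S$, starting at a node that attains the minimum. The lift ends in $\hat V_\theta$, and the sum decreases by Lemma 13. So $\rho$ decreases.

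For a step leaving $V_\theta$, and for any $\ell$, we have
$$\rho(w',y')<\eta(w')\le\gamma_\theta\le\rho(w,y).\qquad∎$$

### 5.5 Proof of Theorem 2

Take $S$ from Proposition 10. The system $\hat S$, its tuples and the graph $\Gamma$ are built in time $2^{O(n)}|S|$.

**Computing $\eta$.** Process the strongly connected components $D$ of $\Gamma$ in reverse topological order. An arc of weight $\xi$ that leaves $D$ for a node of value $\gamma+\omega^\ell$ contributes
$$\sup_{\alpha<\gamma+\omega^\ell}(\alpha+\xi+1)=
\begin{cases}\gamma+\omega^\ell&\text{if }\xi<\omega^\ell,\\ \gamma+\xi+1&\text{otherwise.}\end{cases}$$
Let $\theta$ be the maximum of $1$ and these contributions.

If every arc inside $D$ has weight $0$, then $\eta=\theta$ on $D$. Otherwise, let $\omega^d$ be the largest weight inside $D$. The weights of internal walks between any two nodes of $D$ are below $\omega^{d+1}$ and cofinal in it. So on $D$,
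$$\eta=\sup_{\alpha<\theta}(\alpha+\omega^{d+1}),$$
which is the least multiple of $\omega^{d+1}$ that is at least $\theta$.

These are elementary operations on normal forms with at most $n+1$ coefficients. The coefficients are $O(|\Gamma|)$, so the values can be radix-sorted to obtain the $\gamma_\theta$. One search from the nodes $\iota(v)$, using only edges of $\hat S$ whose projections preserve $\eta$, finds all the sets $\hat V_\theta$. The total time is $m2^{O(n)}n!$.

**Returning to $\mathcal B$.** After the first edge of a link, the vector no longer changes. There are then finitely many continuations, and each reaches a main node in exactly $\lambda-1$ steps. So, for a state $s$ at a main node,
$$\operatorname{rk}_S(s)=\sup\{\operatorname{rk}_S(s')+\lambda:s\to s'\text{ in }\mathcal B\}.$$
By induction, $\operatorname{rk}_S(s)=\lambda\cdot\operatorname{rk}_{\mathcal B}(s)$. Left multiplication by $\lambda$ preserves the limit part of an ordinal and multiplies its finite part by $\lambda$.

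Let $H(f,W)$ be the supremum of $\operatorname{rk}_{\mathcal B}+1$ over the states at $(f,W)$. There are two cases.

- If $\eta(f,W)$ is a limit, it equals $H(f,W)$. Leave $\rho$ unchanged at this node.
- Otherwise $\eta(f,W)=\lambda\alpha+1$ and $H(f,W)=\alpha+1$ for some $\alpha$. Replace the constant $\rho=\lambda\alpha$ by $\alpha$.

The result is still a ranking function for $\mathcal B$. Since values were only lowered, only steps from a modified node need checking. If the target is also modified, then $\lambda\alpha'<\lambda\alpha$ gives $\alpha'<\alpha$. Otherwise the target's value of $\eta$ is a limit not exceeding $\lambda\alpha+1$. It is therefore at most $\alpha$, and the target's value of $\rho$ is below $\alpha$.

Finally, $H(f)=\max_WH(f,W)$, and $\rho(f,x)<H(f)$. ∎

When $H(f)\le\omega$, the function $\rho(f,\cdot)$ is polynomially bounded. This recovers the polynomial bound on run lengths from [4].

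## 6. Lower bounds

### Proof of Theorem 3(a)

Say that $x'$ *refines* $x$ if $x_i<x_j$ implies $x'_i<x'_j$. The refinement is *strict* if the two weak orders differ.

**The system.** A *lifting pass* consists of $n$ steps. Each step moves one variable of minimum value and leaves the others unchanged. The new value may be any value above the current maximum. If the previous step of the pass moved a variable with the same old value, the new value may instead equal the current maximum. Declining this second option when it is available is a *split*.

The control records the step number, whether the last moved variable was tied with another before it moved, and whether a split has occurred. A transition names the moved variable and a variable of maximum value. It also either names a variable tied with the moved one or asserts that there is none. So a pass needs $O(n)$ flow points and $O(n^4)$ transitions.

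Moved variables lie strictly above unmoved ones, so each variable moves exactly once. The output refines the input, and it does so strictly exactly when a split occurs. Every refinement $x'$ of $x$ with $\min x'>\max x$ can be produced, by moving the variables in non-decreasing order of their values in $x'$. A *lowering pass* is the mirror image of a lifting pass.

From $f$, the system performs a lifting pass that must contain a split, and then a lowering pass back to $f$. It terminates, because each round increases the number of distinct values. If $x'$ strictly refines $x$, then $(f,x')$ is reachable from $(f,x)$ through a high translate of $x'$. So every ranking function satisfies
$$x'\text{ strictly refines }x\quad\Rightarrow\quad\rho(f,x)>\rho(f,x').\tag{8}$$

**Counting cases.** A case consists of a convex set $D\subseteq\mathbb R^n$ and a tuple $Q$ of polynomials. On $D\cap\mathbb Z^n$, the value $\rho(f,x)=Q(x)$ is a tuple of natural numbers. The guards $D$ cover $\mathbb Z^n$. Suppose there are fewer than $B_n$ cases.

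Choose an integer point of each weak order. For each such point, some guard contains its multiples by infinitely many positive integers. By convexity, that guard contains all its sufficiently large multiples. By pigeonhole, one case $(D,Q)$ has this property for two points $s,t$ with different weak orders. By convexity again, it has the property for every point of the segment $[s,t]$.

The weak order is not constant on this segment, and it changes only at finitely many rational points. So there are a rational point $u\in[s,t]$ and a direction $h=\pm(t-s)$ such that, for all small $\epsilon>0$, the point $u+\epsilon h$ lies on the segment and has a weak order different from that of $u$. By continuity, it strictly refines $u$.

For such rational $\epsilon$, and large integers $K,K'$ that clear denominators, (8) gives
$$Q(Ku)>_{\rm lex}Q(K'(u+\epsilon h)).$$
Hence some component of $Q$ is nonconstant on the linear span of $u$ and $h$. Let $P$ be the first such component. Then
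$$P(Ku)\ge P(K'(u+\epsilon h))\ge0.$$
Fix $K$ and let $K'\to\infty$. The polynomial $\tau\mapsto P(\tau(u+\epsilon h))$ is bounded on an unbounded set, so it is the constant $P(0)$.

This holds for infinitely many $\epsilon$. The polynomial $(\sigma,\tau)\mapsto P(\sigma u+\tau h)-P(0)$ therefore vanishes on infinitely many lines, and so is zero. This contradicts the choice of $P$. ∎

### Proof of Theorem 3(b)

SETH implies that, for every $\varepsilon>0$, satisfiability of CNF formulas $\Phi$ with $N$ variables cannot be decided in time $2^{(1-\varepsilon)N}|\Phi|^{O(1)}$. We use the standard device of grouping Boolean variables, as in [13].

For large $N$, put
$$b=\lceil\log_2(N/\log_2^2N)\rceil,\qquad q=2^b.$$
Divide the Boolean variables into $\lceil N/b\rceil$ groups of size $b$, padding the last group. Identify $[q]$ with the set of assignments to a group.

The MCS has reference variables $r_1,\dots,r_q$ and one variable $x_j$ for each group $j$. Every transition leaves all variables unchanged and requires $r_1<\dots<r_q$. The flow points are the clauses of $\Phi$, arranged in a cycle. For each group $j$ and each assignment $t\in[q]$ to that group which satisfies a given clause, there is a transition from that clause to the next, guarded by $x_j=r_t$.

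A satisfying assignment of $\Phi$ gives an infinite run. Conversely, each $x_j$ equals at most one reference variable, so one trip around the cycle yields a satisfying assignment. The system has size polynomial in $|\Phi|$, and
$$n=q+\lceil N/b\rceil=(1+o(1))\frac{N}{\log_2N},\qquad n!\le n^n\le2^{(1+o(1))N}.$$
An algorithm running in time $m^{O(1)}(n!)^{1-\varepsilon}$ would therefore contradict SETH.

A size-change system allows only constraints of the forms $s>t'$ and $s\ge t'$. To obtain one, replace "$s$ is unchanged" by $s\ge s'$. Write each equality guard as two inequalities, and replace guards $s>t$ and $s\ge t$ by $s>t'$ and $s\ge t'$. A satisfying assignment still gives an infinite run over $\mathbb N$ with constant values. Conversely, in any infinite run over $\mathbb N$ all variables are eventually constant, and from then on the original guards hold. So the same lower bound applies. ∎
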